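\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mcl}{\mathcal}

\title{A short derivation of the asymptotics of the Eden model\\ with homogeneous edge weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider first passage percolation on $\Z^d$ in which each edge is crossed at rate $f(\text{midpoint})$, where $f$ is positive, locally Lipschitz and homogeneous of degree $\alpha$. Bubeck and Gwynne established a quantitative shape theorem for $\alpha<1$, confinement to a cone for $\alpha>1$ and suitable $f$, and a covering theorem for $\alpha\geq1$ close to $1$. We give short proofs of all three. We fix one high-probability event for the unweighted model and argue deterministically on it. The shape theorem then reduces to a single recursive inequality.

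The shape theorem was stated for error exponents $\chi<1/(3(1-\alpha))$. We prove it for every such $\chi$ with $\chi<1$, and show that it is false when $\chi\geq1$, a case which arises only for $\alpha>2/3$. The cone theorem is obtained in every direction, with one norm serving for all $\alpha$ bounded away from $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

In the Eden model, a cluster in $\Z^d$ grows by repeatedly absorbing a uniformly chosen adjacent edge. Bubeck and Gwynne~\cite{BG} studied the version in which the choice is biased by a function $f$, homogeneous of degree $\alpha$, evaluated at the midpoint of the edge. In continuous time this is first passage percolation (FPP) with independent exponential times of varying rates. They found that its passage times are approximated by a deterministic metric $D$, and used this to describe the cluster in three regimes of $\alpha$.

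Their proofs follow the cluster through time. They use a strong Markov property, stochastic monotonicity in the current cluster, and separate upper and lower growth estimates conditional on the past. For the shape theorem these are fed into a joint induction on exit times and inner radii. We know of no other proof of their results.

The purpose of this paper is to show that none of this conditioning is needed. We obtain the weighted times from one i.i.d.\ family by dividing by $f$, and we treat the passage time $T$ as a length pseudometric on $\R^d$, on the same footing as $D$. The two are then compared in both directions by one argument (Proposition~\ref{prop-compare}), valid for all paths at once. The theorems follow from this comparison as follows.
\begin{itemize}
\item For $\alpha<1$, the largest value $E(t)$ of $|T(0,\cdot)-t|$ on the $D$-sphere of radius $t$ satisfies $E(t)\leq E(t/2)+O(t^{1-\chi})$. Summing gives both inclusions of the shape theorem.
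\item For $\alpha$ near $1$, it takes less time to go around a sphere than to cross a wide annulus outside it.
\item For $\alpha>1$, a geodesic which is completed before the explosion cannot spend longer after any of its points than it takes to escape from that point to infinity. This bounds its Euclidean extent.
\end{itemize}
The only substantial outside input is the one also used in~\cite{BG}, namely the rate of convergence for \emph{unweighted} FPP due to Kesten~\cite{Kesten} and Alexander~\cite{Alexander}. No result of~\cite{BG} is used.

Several ideas below are borrowed. The metric $D$, the local comparison with unweighted FPP on the scale $|z|^{2/3}$, the competition between going around and going across an annulus, and the use of an elongated norm to force a cone all come from~\cite{BG}. Freezing a slowly varying coefficient and chaining along paths is standard in related models. See~\cite{RT,Calder} for inhomogeneous last passage percolation and~\cite{HDH} for shortest paths through random points. Lemma~\ref{lem-tree} is a spatial form of Rubin's observation that independent explosion times do not tie (see the appendix of~\cite{Davis}). A weaker statement of this kind is proved in~\cite[Section 2.3]{BG}.

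\subsection{Basic notation}

The Euclidean norm is $|\cdot|$ and its closed unit ball is $\mathbb D$. Constants $c,C>0$, and those implicit in $O(\cdot)$, $o(\cdot)$ and $\asymp$, are deterministic and depend only on $d$, $f$ and the exponents fixed in the argument at hand. We write $o^\infty(n)$ for a quantity which is $O(n^{-p})$ for every $p>0$ as $n\to\infty$. A \emph{path} is a piecewise linear curve in $\R^d$ with finitely many pieces, and a \emph{lattice path} is a nearest-neighbor path in $\Z^d$. For $z\in\R^d$, let $[z]$ be the vertex with $z-[z]\in[-1/2,1/2)^d$.

\subsection{The weighted model}

Fix $d\geq1$, $\alpha\in\R$ and a Lipschitz function $f_0:\partial\mathbb D\to(0,\infty)$, and put
\[
f(z):=|z|^\alpha f_0(z/|z|),\qquad \ol\kappa:=\max f_0 .
\]
Let $(\omega_e)$ be i.i.d.\ exponential variables of mean $1$, indexed by the edges of $\Z^d$. With $m_e$ the midpoint of $e$, the variable
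\[
X_e:=\omega_e/f(m_e)
\]
is exponential with rate $f(m_e)$. For a lattice path $\eta$, set $S(\eta):=\sum_{e\in\eta}\omega_e$ and $T(\eta):=\sum_{e\in\eta}X_e$. For $z,w\in\R^d$, let $S(z,w)$ and $T(z,w)$ be the infima of these sums over lattice paths from $[z]$ to $[w]$.

We identify the cluster with its vertex set. The cluster, its fattening and the explosion time are
\[
A_t:=\{v\in\Z^d:T(0,v)\leq t\},\qquad A_t^F:=A_t+[-1/2,1/2]^d,\qquad \tau_\infty:=\inf\{t:\#A_t=\infty\}.
\]
Note that $A_t^F$ is the closure of $\{z\in\R^d:T(0,z)\leq t\}$.

\subsection{The limiting metric}

Let $\mu$ be the time constant of $S$, that is, the norm whose unit ball is the limit shape of unweighted FPP. Put $\ol\rho:=\max_{z\neq0}|z|/\mu(z)$. Define
\[
\len^D(\gamma):=\int\frac{\mu(\gamma'(s))}{f(\gamma(s))}\,ds,\qquad D(z,w):=\inf\{\len^D(\gamma):\gamma\text{ is a path from $z$ to $w$}\}.
\]
Dilation by $r$ multiplies $D$-lengths and $D$-distances by $r^{1-\alpha}$. For $\alpha<1$ the origin is at finite distance from every point, and we set $\mathbb B:=\{z:D(0,z)\leq1\}$.

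\subsection{Main results}

The first result is the shape theorem, \cite[Theorem 1.7]{BG}.

\begin{thm}\label{thm-shape}
Let $\alpha<1$ and $0<\chi<\min\big\{1,\frac1{3(1-\alpha)}\big\}$. With probability $1-o^\infty(t_0)$,
\begin{equation}\label{eq-shape}
(1-t^{-\chi})\,t^{\frac1{1-\alpha}}\,\mathbb B\subset A_t^F\subset(1+t^{-\chi})\,t^{\frac1{1-\alpha}}\,\mathbb B\qquad\text{for all }t\geq t_0 .
\end{equation}
\end{thm}

The statement in~\cite{BG} omits the condition $\chi<1$, which is automatic when $\alpha\leq2/3$. The proof there needs it, since it starts an induction at a scale of order $t_0^{(1-\chi)/2}$. The next proposition shows that the condition is necessary. Thus Theorem~\ref{thm-shape} contains every case of the original statement which is true.

\begin{prop}\label{prop-fail}
If $\alpha<1$ and $\chi\geq1$, the probability of~\eqref{eq-shape} stays bounded away from $1$ as $t_0\to\infty$.
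\end{prop}

For $\alpha>1$ the cluster explodes in finite time, and it can do so inside a cone.

\begin{thm}\label{thm-cone}
Let $\alpha_1>1$ and let $x\in\R^d$ be a Euclidean unit vector. There is an $\ep\in(0,1)$ with the following property. Set
\[
\nu(z):=|\la z,x\ra|+\ep|z|,\qquad \mcl C:=\{z:\la z,x\ra>\ep|z|\}.
\]
For each $\alpha\geq\alpha_1$, if $f=\nu^\alpha$ then a.s.\ one of the sets $A_{\tau_\infty}\setminus\mcl C$ and $A_{\tau_\infty}\setminus(-\mcl C)$ is finite.
\end{thm}

Here $\nu$ is a norm and $\mcl C$ is a circular cone of half-angle $\arccos\ep<\pi/2$. This contains \cite[Theorem 1.8]{BG}, in which the norm may depend on $\alpha$ and $x$ must point toward a farthest point of the unweighted limit shape. It also contains the two statements about uniformity in $\alpha$ which follow that theorem. In~\cite{BG} these are derived from explicit criteria for cylindrical norms (Theorem 5.2 there), which we neither use nor reprove.

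The last result is \cite[Theorem 1.9]{BG}. For $d\geq2$, let $\Gamma_\delta(z,w)$ be the set of paths from $z$ to $w$ made of chords of $\partial\mathbb D$ of length at most $\delta$, and put
\[
\lambda:=\limsup_{\delta\to0}\ \sup_{z,w\in\partial\mathbb D}\ \inf_{\gamma\in\Gamma_\delta(z,w)}\len^D(\gamma),\qquad
\sigma_r:=\inf\{t:A_t\not\subset r\mathbb D\}.
\]
For $d=1$ one has $\lambda=\infty$, and the hypothesis below is never met.

\begin{thm}\label{thm-cover}
Suppose that $1\leq\alpha<1+(\ol\rho\,\ol\kappa\lambda)^{-1}$. There is an $R>1$, depending only on $\mu$ and $f$, such that
\[
\PP\big(\{v\in\Z^d:n-1<|v|\leq n\}\subset A_{\sigma_{Rn}}\big)=1-o^\infty(n).
\]
Consequently $\Z^d\setminus A_{\tau_\infty}$ is a.s.\ finite.
\end{thm}

\begin{remark}
The proofs of the three theorems do not use the memoryless property. They apply unchanged when the law of $\omega_e$ is any atomless law on $(0,\infty)$ with a finite exponential moment, with $\mu$ the corresponding time constant. For such laws this answers Problem 6 in~\cite[Section 6]{BG}.
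\end{remark}

\subsection{Outline}

Section~\ref{sec-general} contains two general facts about weighted FPP, the second of which is needed only for Theorem~\ref{thm-cone}. Section~\ref{sec-compare} compares $T$ with $D$. Theorem~\ref{thm-shape}, Proposition~\ref{prop-fail} and Theorem~\ref{thm-cover} are proved in Section~\ref{sec-shape}, and Theorem~\ref{thm-cone} in Section~\ref{sec-cone}.

\section{General facts about weighted FPP}\label{sec-general}

\subsection{Passage time as a length}

For a path $\gamma$, let $\len^T(\gamma)$ be the supremum of $\sum_iT(\gamma(s_{i-1}),\gamma(s_i))$ over finite subdivisions $(s_i)$ of its parameter interval. Like $\len^D$, this is additive under concatenation and is at least the distance between the endpoints.

\begin{lem}\label{lem-length}
A lattice path $\eta$, viewed as a path, satisfies $\len^T(\eta)\leq T(\eta)$. For all $z,w\in\R^d$, the distance $T(z,w)$ is the infimum of $\len^T(\gamma)$ over paths from $z$ to $w$. If every such path meets a set $\Sigma$, then
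\begin{equation}\label{eq-separate}
T(z,w)=\inf_{y\in\Sigma}\big(T(z,y)+T(y,w)\big),
\end{equation}
and the same identity holds for $D$.
\end{lem}

\begin{proof}
As $y$ moves along an edge, $[y]$ switches once from one endpoint to the other. This gives the first claim. The segments from $z$ to $[z]$ and from $[w]$ to $w$ have $T$-length zero, and attaching them to lattice paths gives the second. In~\eqref{eq-separate}, one inequality is the triangle inequality. The other follows by cutting a nearly shortest path at a point of $\Sigma$.
\end{proof}

\subsection{One-endedness}

A \emph{ray} is an infinite self-avoiding lattice path started at $0$.

\begin{lem}\label{lem-tree}
Let $\alpha>1$. Almost surely $\tau_\infty<\infty$, and there is a subtree $\mcl T$ of $\Z^d$ with vertex set $A_{\tau_\infty}$ such that the branch from $0$ to each vertex $v$ has passage time $T(0,v)$, and $\mcl T$ contains at most one ray.
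\end{lem}

\begin{proof}
Every ray has passage time at least $\tau_\infty$. A coordinate half-axis has finite expected passage time, so $\tau_\infty<\infty$.

For each $v\in A_{\tau_\infty}\setminus\{0\}$, choose as its parent a neighbor $u$ with $T(0,v)=T(0,u)+X_{\{u,v\}}$. The successive ancestors of $v$ have strictly decreasing passage times and lie in $A_{T(0,u)}$, which is finite because $T(0,u)<\tau_\infty$. So they end at $0$. This defines $\mcl T$, and every ray in $\mcl T$ has passage time exactly $\tau_\infty$.

For an edge $e$, let $a_e$ be the infimum of $T(\eta)$ over rays avoiding $e$, and let $b_e$ be the infimum of $T(\eta)-X_e$ over rays using $e$. These are measurable functions of $(X_{e'})_{e'\neq e}$, since by compactness they are countable infima of limits of finite minima. If $\mcl T$ contains two rays, some edge $e$ lies on exactly one of them, and then $a_e=\tau_\infty=b_e+X_e<\infty$. For each $e$ this has probability zero, because $X_e$ has no atoms.
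\end{proof}

\section{Comparing passage times with the deterministic metric}\label{sec-compare}

Throughout this section $\alpha\in\R$ is arbitrary and $\beta\in(0,1/3)$ is fixed.

\subsection{Input from standard FPP}

For i.i.d.\ positive edge weights with a finite exponential moment, there are $c,C>0$ such that for all $v\in\Z^d\setminus\{0\}$ and $s\geq0$,
\begin{align}
\PP\big(|S(0,v)-\EE S(0,v)|\geq s|v|^{1/2}\big)&\leq Ce^{-cs},\label{eq-kesten}\\
0\leq\EE S(0,v)-\mu(v)&\leq C|v|^{1/2}\log(2|v|).\label{eq-alexander}
\end{align}
The first bound goes back to Kesten~\cite{Kesten}. In this form, with no restriction on $s$, it follows from~\cite[Theorem 1.1]{DHS}. The second is due to Alexander~\cite{Alexander}; see also~\cite[Proposition 1.1]{DK}. Both are elementary if $d=1$ or $|v|=1$.

Let $G_N$ be the event that
\[
|S(z,w)-\mu(w-z)|\leq|z|^{2/3-\beta}\qquad\text{for all $z,w\in\R^d$ with $|z|\geq N$ and $\mu(w-z)\leq3|z|^{2/3}$.}
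\]

\begin{lem}\label{lem-event}
$\PP(G_N)=1-o^\infty(N)$.
\end{lem}

\begin{proof}
Let $u,v$ be vertices with $|u|$ large and $\mu(v-u)\leq4|u|^{2/3}$. By~\eqref{eq-alexander}, the mean of $S(u,v)-\mu(v-u)$ is $O(|u|^{1/3}\log|u|)=o(|u|^{2/3-\beta})$. So~\eqref{eq-kesten} gives
\[
\PP\big(|S(u,v)-\mu(v-u)|>\tfrac12|u|^{2/3-\beta}\big)\leq C\exp(-c|u|^{1/3-\beta}).
\]
Sum over such pairs with $|u|\geq N/2$, and note that rounding moves points by $O(1)$.
\end{proof}

\subsection{Elementary estimates for $f$ and $D$}

Since $f_0$ is positive and Lipschitz,
\begin{equation}\label{eq-f}
f(y)/f(z)=1+O(|y-z|/|z|)\qquad\text{whenever }|y-z|\leq|z|/2 .
\end{equation}
Since $\mu\geq|\cdot|/\ol\rho$ and $f\leq\ol\kappa|\cdot|^\alpha$,
\begin{equation}\label{eq-radial}
D(z,w)\geq\frac1{\ol\rho\,\ol\kappa}\int_{|z|}^{|w|}s^{-\alpha}\,ds\qquad\text{whenever }|z|\leq|w| .
\end{equation}
If $\alpha<1$, then~\eqref{eq-radial} and integration along segments show that $D(0,\cdot)$ is continuous and that $D(0,z)\asymp|z|^{1-\alpha}$.

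\subsection{Local and global comparison}

\begin{lem}\label{lem-local}
For large $N$ the following holds on $G_N$. If $|z|\geq N$ and $\mu(w-z)\leq|z|^{2/3}$, then each of $T(z,w)$ and $D(z,w)$ equals
\[
f(z)^{-1}\big(\mu(w-z)+O(|z|^{2/3-\beta})\big).
\]
\end{lem}

\begin{proof}
Put $\ell:=|z|^{2/3}$ and $U:=\{y:\mu(y-z)\leq3\ell\}$. By~\eqref{eq-f}, $f=(1+O(|z|^{-1/3}))f(z)$ on $U$. The segment from $z$ to $w$ lies in $U$, and every path from $z$ to $w$ starts with a piece in $U$ of $\mu$-length $\mu(w-z)$. This proves the claim for $D$.

Every lattice path $\eta$ in $U$ satisfies
\begin{equation}\label{eq-freeze}
f(z)T(\eta)=(1+O(|z|^{-1/3}))S(\eta).
\end{equation}
Suppose instead that $\eta$ starts at $[z]$ and leaves $U$. Its part before the first exit ends at $\mu$-distance $3\ell-O(1)$ from $z$, so on $G_N$ this part has $S$-time at least $(3-o(1))\ell$. By~\eqref{eq-freeze}, both $S(\eta)$ and $f(z)T(\eta)$ then exceed $2\ell$.

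On $G_N$ we also have $S(z,w)\leq(1+o(1))\ell$. Hence $S(z,w)$ is an infimum over lattice paths in $U$. Then~\eqref{eq-freeze} gives $f(z)T(z,w)\leq(1+o(1))\ell$, so the same is true of $T(z,w)$. Therefore $f(z)T(z,w)=(1+O(|z|^{-1/3}))S(z,w)$, and the definition of $G_N$ finishes the proof.
\end{proof}

\begin{prop}\label{prop-compare}
For large $N$ the following holds on $G_N$. If $r\geq N$ and $\gamma$ is any path from $z$ to $w$ contained in $\{y:|y|\geq r\}$, then
\begin{align}
T(z,w)&\leq(1+Cr^{-\beta})\len^D(\gamma)+C|w|^{2/3-\alpha},\label{eq-TD}\\
D(z,w)&\leq(1+Cr^{-\beta})\len^T(\gamma)+C|w|^{2/3-\alpha}.\label{eq-DT}
\end{align}
\end{prop}

\begin{proof}
Let $z_0:=z$, and let $z_{i+1}$ be the first point of $\gamma$ after $z_i$ with $\mu(z_{i+1}-z_i)=|z_i|^{2/3}$. Since $\gamma$ has finite $\mu$-length, this stops at some $z_k$ with $\mu(w-z_k)<|z_k|^{2/3}$. In particular $|z_k|\asymp|w|$.

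By Lemma~\ref{lem-local}, the ratio $T(z_i,z_{i+1})/D(z_i,z_{i+1})$ is $1+O(r^{-\beta})$ for $i<k$, and both $T(z_k,w)$ and $D(z_k,w)$ are $O(|w|^{2/3-\alpha})$. For either metric, the sum of the distances from $z_i$ to $z_{i+1}$ is at most the length of $\gamma$ in that metric. The triangle inequality for the other metric gives the two bounds.
\end{proof}

\section{Proofs of the shape and covering theorems}\label{sec-shape}

\subsection{Proof of Theorem~\ref{thm-shape}}

Fix $\chi'$ with $\chi<\chi'<\min\{1,\frac1{3(1-\alpha)}\}$. For large $t_0$, set
\[
\beta:=(1-\alpha)\chi'<1/3,\qquad N:=t_0^{(1-\chi')/(2+|\alpha|)} .
\]
We work on the event that $G_N$ occurs and $\omega_e\leq N$ for every edge $e$ in $N^2\mathbb D$. By Lemma~\ref{lem-event} and a union bound, this event has probability $1-o^\infty(t_0)$. Write
\[
h(z):=D(0,z),\qquad E(t):=\sup\{|T(0,z)-t|:h(z)=t\}.
\]
By scaling, $r(t):=\min\{|y|:h(y)\geq t/2\}$ is a positive constant times $t^{1/(1-\alpha)}$.

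\medskip
\noindent\emph{Large scales.} Suppose that $r:=r(t)\geq N$. Let $h(z)=t$ and $\Sigma:=\{h=t/2\}$. Every path from $0$ to $z$ meets $\Sigma$, so~\eqref{eq-separate} gives
\[
D(\Sigma,z)=t/2,\qquad \big|T(0,z)-t/2-T(\Sigma,z)\big|\leq E(t/2).
\]
A path from $\Sigma$ to $z$ stays in $\{|y|\geq r\}$ after its last visit to $\Sigma$. Thus both $D(\Sigma,z)$ and $T(\Sigma,z)$ are infima of lengths of paths to which Proposition~\ref{prop-compare} applies. Since $|z|^{2/3-\alpha}\asymp tr^{-1/3}$, its two inequalities give $T(\Sigma,z)=t/2+O(tr^{-\beta})$. As $r^{-\beta}\asymp t^{-\chi'}$, we conclude that
\begin{equation}\label{eq-recursion}
E(t)\leq E(t/2)+Ct^{1-\chi'} .
\end{equation}

\noindent\emph{Small scales.} Suppose that $r(t)<N$ and $h(z)=t$. Then $|z|=O(N)$ and $t=O(N^{1-\alpha})$. A lattice path from $0$ to $[z]$ with the fewest edges has $O(N)$ edges, each with $X_e=O(N^{1+|\alpha|})$. Hence $E(t)=O(N^{2+|\alpha|})=O(t_0^{1-\chi'})$.

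\medskip
\noindent\emph{Conclusion.} Iterate~\eqref{eq-recursion} until a small scale is reached. Because $\chi'<1$, the geometric sum yields a constant $c_1$ such that
\[
|T(0,z)-h(z)|\leq c_1\max\{h(z),t_0\}^{1-\chi'}\qquad\text{for all }z\in\R^d .
\]
For large $t_0$ and all $t\geq t_0$, it follows that
\[
\{h\leq t-c_1t^{1-\chi'}\}\subset\{T(0,\cdot)\leq t\}\subset\{h\leq t+2c_1t^{1-\chi'}\}.
\]
(For the second inclusion, first note that $T(0,z)\leq t$ forces $h(z)\leq2t$.) The outer sets are closed, so the middle set may be replaced by its closure $A_t^F$. Finally,
\begin{equation}\label{eq-balls}
(1\pm t^{-\chi})t^{\frac1{1-\alpha}}\mathbb B=\{h\leq(1\pm t^{-\chi})^{1-\alpha}t\}=\{h\leq t\pm(1-\alpha+o(1))t^{1-\chi}\}.
\end{equation}
Since $\chi<\chi'$, this proves~\eqref{eq-shape}. \qed

\subsection{Proof of Proposition~\ref{prop-fail}}

It suffices to treat $\chi=1$, since the event~\eqref{eq-shape} shrinks as $\chi$ increases. Given $t_0$, fix a vertex $v$ with $h(v)=D(0,v)$ sufficiently large. Apply~\eqref{eq-shape} at the two times $t=h(v)\pm(2-\alpha)$. By~\eqref{eq-balls}, which holds for every $\chi>0$, we get
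\begin{equation}\label{eq-window}
|T(0,v)-h(v)|\leq2-\alpha .
\end{equation}
Let $Y$ be the smallest of the $X_e$ over edges $e$ at the origin. It is exponential with rate $\Lambda:=\sum_{e\ni0}f(m_e)$, and by memorylessness it is independent of $(X_e-Y)_{e\ni0}$. A self-avoiding lattice path from $0$ to $v$ uses exactly one of these edges, so $T(0,v)-Y$ is independent of $Y$. Given $T(0,v)-Y$, the bound~\eqref{eq-window} confines $Y$ to an interval of length $2(2-\alpha)$. Its probability is therefore at most $1-e^{-2(2-\alpha)\Lambda}$, whatever the value of $t_0$. \qed

\subsection{Proof of Theorem~\ref{thm-cover}}

The hypothesis on $\alpha$ says that $(\ol\rho\,\ol\kappa)^{-1}\int_1^\infty s^{-\alpha}\,ds>\lambda$. Choose $R$ and $\lambda_1$ with
\[
\lambda<\lambda_1<\lambda_2:=\frac1{\ol\rho\,\ol\kappa}\int_1^Rs^{-\alpha}\,ds .
\]
Take $\beta=1/4$, let $n$ be large, and work on $G_{n/2}$. Let $v$ be a vertex with $n-1<|v|\leq n$.

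Any $y$ with $|y|=n$ can be joined to $v$ by a dilated path of short chords followed by a radial segment. By the definition of $\lambda$, this path can be taken in $\{|\cdot|\geq n/2\}$ with $D$-length at most $\lambda_1n^{1-\alpha}+O(n^{-\alpha})$. So~\eqref{eq-TD} gives $T(y,v)\leq(\lambda_1+o(1))n^{1-\alpha}$.

Now let $\gamma$ be a path from $0$ to a vertex outside $Rn\mathbb D$, and let $y$ be its last point with $|y|=n$. The part of $\gamma$ after $y$ reaches the sphere of radius $Rn$. By~\eqref{eq-DT} and~\eqref{eq-radial}, this part has $T$-length at least $(\lambda_2-o(1))n^{1-\alpha}$, which exceeds $T(y,v)$. Hence
\[
\len^T(\gamma)\geq T(0,y)+T(y,v)\geq T(0,v).
\]
Taking the infimum over $\gamma$ gives $\sigma_{Rn}\geq T(0,v)$. The first assertion now follows from Lemma~\ref{lem-event}. The second follows from the Borel--Cantelli lemma, since $\sigma_{Rn}\leq\tau_\infty$. \qed

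\section{Proof of the cone theorem}\label{sec-cone}

Set
\[
p:=\frac{\alpha_1}{\alpha_1-1},\qquad K:=1+32\,p\,\ol\rho\,\mu(x),\qquad \ep:=K^{-p}.
\]
Define $\nu$ and $\mcl C$ as in Theorem~\ref{thm-cone}, fix $\alpha\geq\alpha_1$, and let $f=\nu^\alpha$. Note that $\ep|z|\leq\nu(z)\leq2|z|$ and $\alpha/(\alpha-1)\leq p$.

\subsection{Escape times and crossing times}

The two constants in the next lemma do not depend on $\ep$. This is what makes the above choice of $\ep$ possible.

\begin{lem}\label{lem-escape}
Almost surely there is an $M<\infty$ such that the following hold whenever $|z|\geq M$.
\begin{enumerate}
\item $\displaystyle\tau_\infty-T(0,z)\leq\frac{2\mu(x)}{\alpha-1}\,\nu(z)^{1-\alpha}$.
\item A path which starts at $z$ and is stopped on first reaching Euclidean distance $\nu(z)/(4\alpha)$ from $z$ has $T$-length at least $\nu(z)^{1-\alpha}/(16\alpha\ol\rho)$.
\end{enumerate}
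\end{lem}

\begin{proof}
Take $\beta=1/4$. The events $G_N$ increase with $N$, so by Lemma~\ref{lem-event} a.s.\ $G_N$ occurs for all large $N$. We may thus use Proposition~\ref{prop-compare} far from the origin.

For the first claim, suppose that $\la z,x\ra\geq0$; otherwise replace $x$ by $-x$. For $s\geq0$ we have $|z+sx|\geq|z|$ and $\nu(z+sx)\geq\nu(z)+s$. So for large $|z|$, \eqref{eq-TD} gives
\[
T(z,z+sx)\leq2\mu(x)\int_0^\infty(\nu(z)+u)^{-\alpha}\,du+C|z+sx|^{2/3-\alpha}.
\]
Let $s\to\infty$ and use $\tau_\infty\leq\liminf_{s\to\infty}T(0,z+sx)$.

For the second claim, consider the Euclidean ball of radius $\nu(z)/(4\alpha)\leq|z|/2$ about $z$. On this ball, $f\leq(1+\frac1{2\alpha})^\alpha f(z)\leq2f(z)$. Each point $w$ of its boundary therefore satisfies $D(z,w)\geq\nu(z)^{1-\alpha}/(8\alpha\ol\rho)$. Apply~\eqref{eq-DT} with $r=|z|/2$, noting that $|w|^{2/3-\alpha}=o(\nu(z)^{1-\alpha})$.
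\end{proof}

\subsection{Proof of Theorem~\ref{thm-cone}}

Let $\mcl T$ and $M$ be as in Lemmas~\ref{lem-tree} and~\ref{lem-escape}, and let $v\in A_{\tau_\infty}$ with $|v|>2M$. We first show that $v\in\mcl C\cup(-\mcl C)$.

Follow the branch of $\mcl T$ backward from $z_0:=v$ to $0$. As long as $|z_i|\geq M$, let $z_{i+1}$ be the first later point at Euclidean distance $\nu(z_i)/(4\alpha)$ from $z_i$. This stops at some $z_m$ with $|z_m|<M$. Put $a_k:=\nu(z_k)^{1-\alpha}$ and $s_k:=a_0+\dots+a_k$.

Let $k<m$. The whole branch has $T$-length at most $\tau_\infty$, and its part from $z_k$ to $0$ has $T$-length at least $T(0,z_k)$. The two assertions of Lemma~\ref{lem-escape} therefore give
\[
\frac{a_0+\dots+a_{k-1}}{16\alpha\ol\rho}\leq\tau_\infty-T(0,z_k)\leq\frac{2\mu(x)}{\alpha-1}\,a_k .
\]
Hence $s_k\leq Ka_k$. For $1\leq k<m$ it follows that $s_{k-1}=s_k-a_k\leq e^{-1/K}s_k$. So for all $k<m$ we have $a_k\geq s_k/K\geq e^{k/K}a_0/K$, that is,
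\[
\nu(z_k)\leq K^{\frac1{\alpha-1}}\,e^{-\frac k{K(\alpha-1)}}\,\nu(v).
\]
The sum over $k\geq0$ of the exponential factors is at most $1+K(\alpha-1)\leq K\alpha$. Adding up the steps, we get
\[
|v|\leq M+\sum_{k<m}\frac{\nu(z_k)}{4\alpha}\leq M+\frac{K^p}4\,\nu(v)=M+\frac{|v|}4+\frac{|\la v,x\ra|}{4\ep}.
\]
Since $M<|v|/2$, this gives $|\la v,x\ra|>\ep|v|$, as claimed.

It remains to exclude one of the two cones. Along an edge, $\la\cdot,x\ra$ changes by at most $1$, so only finitely many edges join $\mcl C$ to $-\mcl C$. Remove from $\mcl T$ its first $j$ generations, with $j$ large. This deletes finitely many vertices and leaves finitely many subtrees, each with all of its vertices in $\mcl C$ or all in $-\mcl C$. By K\"onig's lemma and Lemma~\ref{lem-tree}, at most one of these subtrees is infinite. \qed

\section{Open problems}

\begin{enumerate}
\item The exponent $1/3$ comes from balancing the variation $\ell/|z|$ of $f$ against the relative fluctuation $\ell^{-1/2}$ of $S$ on a scale $\ell$. Can it be improved for all Lipschitz $f_0$ without improving~\eqref{eq-kesten} and~\eqref{eq-alexander}?
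\item The question from~\cite{BG} of whether $f(z)=|z|^\alpha$ confines the cluster to a cone for large $\alpha$ is not settled by our argument. For this weight, the bound $|v|\leq M+\text{const}\cdot\nu(v)$ of Section~\ref{sec-cone} carries no information about the direction of $v$.
\end{enumerate}

\begin{thebibliography}{HDH16}

\bibitem[Ale97]{Alexander}
K.~S. Alexander.
Approximation of subadditive functions and convergence rates in limiting-shape results.
\emph{Ann. Probab.}, 25(1):30--55, 1997.

\bibitem[BG15]{BG}
S.~Bubeck and E.~Gwynne.
Asymptotic behavior of the Eden model with positively homogeneous edge weights.
arXiv:1508.05140.

\bibitem[Cal15]{Calder}
J.~Calder.
Directed last passage percolation with discontinuous weights.
\emph{J. Stat. Phys.}, 158:903--949, 2015. arXiv:1402.3381.

\bibitem[Dav90]{Davis}
B.~Davis.
Reinforced random walk.
\emph{Probab. Theory Related Fields}, 84:203--229, 1990.

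\bibitem[DHS14]{DHS}
M.~Damron, J.~Hanson, and P.~Sosoe.
Subdiffusive concentration in first-passage percolation.
\emph{Electron. J. Probab.}, 19(109):1--27, 2014. arXiv:1401.0917.

\bibitem[DK14]{DK}
M.~Damron and N.~Kubota.
Rate of convergence in first-passage percolation under low moments.
arXiv:1406.3105.

\bibitem[HDH16]{HDH}
S.~J. Hwang, S.~B. Damelin, and A.~O. Hero III.
Shortest path through random points.
\emph{Ann. Appl. Probab.}, 26(5):2791--2823, 2016. arXiv:1202.0045.

\bibitem[Kes93]{Kesten}
H.~Kesten.
On the speed of convergence in first-passage percolation.
\emph{Ann. Appl. Probab.}, 3(2):296--338, 1993.

\bibitem[RT08]{RT}
L.~T. Rolla and A.~Q. Teixeira.
Last passage percolation in macroscopically inhomogeneous media.
\emph{Electron. Commun. Probab.}, 13:131--139, 2008. arXiv:0804.1810.

\end{thebibliography}

\end{document}
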